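# A Short Analysis of Spectral Methods for Phase Retrieval with Haar Sensing Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral methods for phase retrieval estimate a signal by the top eigenvector of a matrix built from the measurements. For a sensing matrix formed by $n$ columns of an $m\times m$ Haar unitary, with $m/n=\delta>1$, Dudeja, Bakhshizadeh, Ma and Maleki found the almost sure limits of the top eigenvalue and of the overlap with the signal. Their proof relies on the outlier theory of free multiplicative convolutions. We give a short proof of their theorem, under weaker assumptions and without free probability. We evaluate the resolvent of a random compression at the random point where its trace takes a prescribed value. Unitary invariance then gives one exact identity, which bounds the top eigenvalue from both sides. The only random matrix result we quote is concentration of measure on the unitary group.

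## I. Introduction

In phase retrieval one observes the moduli $y_i=|(Ax_\star)_i|$, $1\le i\le m$, and seeks the vector $x_\star\in\mathbb C^n$. Iterative solvers need a starting point that is correlated with $x_\star$. A standard choice is a top eigenvector $\hat x$ of
$$M=A^*DA,\qquad D=\operatorname{Diag}(\mathcal T(y_1),\dots,\mathcal T(y_m)),$$
where $\mathcal T$ is a trimming function chosen by the user.

For Gaussian $A$, Lu and Li [1] computed the limiting overlap of $\hat x$ with $x_\star$ and found a phase transition. Optimal trimming functions were then derived in [2], [3]. Fourier-type measurements are better modeled by matrices with orthonormal columns. For the Haar model, Ma *et al.* [4] predicted the overlap, and Dudeja, Bakhshizadeh, Ma and Maleki [5] proved the prediction. The proof in [5] invokes the outlier theorem of Belinschi, Bercovici, Capitaine and Février [6], which rests on strong asymptotic freeness [7]. It also needs the boundary behavior of subordination functions, regularity theorems for free convolutions, and a determination of the support of the limiting spectral law. More recently, Zhang, Ji, Venkataramanan and Mondelli [8] treated real orthogonally invariant designs by linearized message passing, for a particular class of trimming functions and above the transition.

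This paper proves the whole theorem of [5] directly. Its main step is an elementary computation of the top eigenvalue of a Hermitian matrix compressed to a Haar subspace. The computation does not distinguish an outlier from the edge of the bulk, and it never identifies the limiting spectral law of the compression. A Schur complement then gives a min-max formula for the top eigenvalue of $M+t\,x_\star x_\star^*/n$, and the overlap is the slope of this formula at $t=0$.

Several ingredients come from earlier work. Conditioning on the first column of $A$ follows [5], and the reduction to a rank-one perturbation is a form of [1, Proposition 2]. The point at which a resolvent has prescribed trace is the soft maximum of the barrier method of Batson, Spielman and Srivastava [9]. It was applied to random matrices in [10], [11], and to principal submatrices by Ravichandran [12], whose bound has the same form as our upper bound. Differentiating the invariance of Haar measure to obtain resolvent identities is the technique of Pastur and Vasilchuk [13]. Discarding a correction term of known sign is familiar from Gaussian comparison arguments; see [14] for a recent application of these to spectral edges. Our contribution is to apply the invariance argument at the soft maximum, where it yields both bounds. We are not aware of an earlier use of this combination.

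## II. Main Result

### A. Notation

We write $X^*$ for the conjugate transpose, $\|X\|$ for the operator norm, and $[X,Y]=XY-YX$. For Hermitian $X$, $\lambda_1(X)$ is the largest eigenvalue, $\mu_X$ is the empirical spectral measure, and $X\succ0$ means that $X$ is positive definite. A scalar added to a matrix stands for that multiple of the identity. An $N\times d$ *Haar isometry* consists of the first $d$ columns of a Haar unitary of size $N$.

### B. Measurement Model and Spectral Estimator

The sensing matrix $A$ is an $m\times n$ Haar isometry, the signal satisfies $\|x_\star\|=\sqrt n$, and $y=|Ax_\star|$ entrywise. We put $T_i=\mathcal T(y_i)$, $D=\operatorname{Diag}(T_1,\dots,T_m)$ and $M=A^*DA$. The estimator $\hat x$ is any unit eigenvector of $M$ for the eigenvalue $\lambda_1(M)$.

### C. Assumptions and Asymptotic Framework

As in [5], we take a sequence of independent problems with $m,n\to\infty$ and $m/n=\delta>1$. Throughout,
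$$\kappa=1-\frac1\delta,\qquad Z\sim\mathcal{CN}(0,1),\qquad T=\mathcal T(|Z|/\sqrt\delta).$$

**Assumption 1.** The function $\mathcal T:[0,\infty)\to\mathbb R$ is continuous, $\inf\mathcal T=0$, $\sup\mathcal T=1$, and $\mathbb P(T=1)<\kappa$.

**Remark 1.** In [5], $\mathcal T$ has the same normalization, but it must be Lipschitz and $T$ must have a density. Those hypotheses imply Assumption 1. Under Assumption 1, the law of $T$ has support $[0,1]$.

### D. Main Result

For $\tau>1$, let $G_\tau=(\tau-T)^{-1}$ and define
$$\Lambda(\tau)=\tau-\frac{\kappa}{\mathbb E[G_\tau]},\qquad \psi_1(\tau)=\frac{\mathbb E[|Z|^2G_\tau]}{\mathbb E[G_\tau]},$$
$$\psi_2(\tau)=\frac{\mathbb E[G_\tau^2]}{(\mathbb E[G_\tau])^2},\qquad \psi_3^2(\tau)=\frac{\mathbb E[|Z|^2G_\tau^2]}{(\mathbb E[G_\tau])^2}.$$
We also use $\Lambda$ and $\psi_1$ at $\tau=1$, where the expectations may be infinite, and we read $1/\infty$ as $0$.

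**Theorem 1.** *Under Assumption 1, $\Lambda$ has a unique minimizer $\tau_r$ on $[1,\infty)$. If $\psi_1(\tau_r)>\frac{\delta}{\delta-1}$, then the equation $\psi_1(\theta)=\frac\delta{\delta-1}$ has exactly one solution $\theta_\star$ in $(\tau_r,\infty)$. Almost surely,*
$$\lambda_1(M)\to\begin{cases}\Lambda(\tau_r),&\psi_1(\tau_r)\le\frac{\delta}{\delta-1},\\[2pt] \Lambda(\theta_\star),&\psi_1(\tau_r)>\frac{\delta}{\delta-1},\end{cases}
\qquad
\frac{|x_\star^*\hat x|^2}{n}\to\begin{cases}0,&\psi_1(\tau_r)<\frac{\delta}{\delta-1},\\[2pt] \rho^2,&\psi_1(\tau_r)>\frac{\delta}{\delta-1},\end{cases}$$
*where*
$$\rho^2=\frac{\left(\frac{\delta}{\delta-1}\right)^2-\frac{\delta}{\delta-1}\,\psi_2(\theta_\star)}{\psi_3^2(\theta_\star)-\frac{\delta}{\delta-1}\,\psi_2(\theta_\star)}.$$

**Remark 2.** Lemma 1 below shows that $\mathbb E[G_{\tau_r}]<\infty$. Hence $\psi_1(\tau_r)\in(0,\infty]$ is unambiguous, and the convention for $\infty/\infty$ adopted in [5] is never needed.

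## III. Proof of Theorem 1

### A. Roadmap

The random matrix content of the proof is the following statement.

**Proposition 1.** *Let $H=H_N$ be deterministic positive semidefinite $N\times N$ matrices such that $\mu_H\to\mu$ weakly and $\lambda_1(H)\to\theta<\infty$. Let $W=W_N$ be $N\times d$ Haar isometries, and suppose that $k=N-d$ satisfies $k/N\to\kappa\in(0,1)$. Then, almost surely,*
$$\lambda_1(W^*HW)\to\inf_{\tau>\theta}\Lambda_\mu(\tau),\qquad\text{where}\quad \Lambda_\mu(\tau)=\tau-\kappa\Big(\int\frac{\mu(dh)}{\tau-h}\Big)^{-1}.$$

Limits of this kind are known from free probability [6], [7]. We prove this one from scratch in Sections III-B and III-C.

To apply it, define for $\tau\ge1$ and $t\in\mathbb R$
$$\Gamma(\tau)=\tau-\frac1{\mathbb E[|Z|^2G_\tau]},\qquad \ell(t)=\inf_{\tau>1}\max\{\Lambda(\tau),\,\Gamma(\tau)+t\},$$
and let $M_t=M+t\,x_\star x_\star^*/n$.

**Proposition 2.** *For each $t\in\mathbb R$, $\lambda_1(M_t)\to\ell(t)$ almost surely.*

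The remaining ingredient is one-variable calculus. Note that $1/\kappa=\delta/(\delta-1)$.

**Lemma 1.** *The following statements hold.*

1. *$\Gamma$ is continuous and strictly decreasing on $[1,\infty)$, and tends to $\alpha:=\mathbb E[|Z|^2T]$ at infinity.*
2. *$\Lambda$ has a unique minimizer $\tau_r$ on $[1,\infty)$, and $\mathbb E[G_{\tau_r}]<\infty$.*
3. *If $\psi_1(\tau_r)\le1/\kappa$, then $\ell(0)=\Lambda(\tau_r)$. If the inequality is strict, then $\ell'(0)=0$.*
4. *If $\psi_1(\tau_r)>1/\kappa$, then $\theta_\star$ exists and is unique, $\ell(0)=\Lambda(\theta_\star)$, and $\ell'(0)=\rho^2$.*

Proposition 2 is proved in Section III-D and Lemma 1 in Section III-E. Together they give the theorem.

*Proof of Theorem 1.* Almost surely, $\lambda_1(M_t)\to\ell(t)$ for all rational $t$. The case $t=0$ and Lemma 1 give the limit of $\lambda_1(M)$.

Testing $M_{\pm t}$ on $\hat x$ gives $\lambda_1(M_{\pm t})\ge\lambda_1(M)\pm t|x_\star^*\hat x|^2/n$. Thus, for $t>0$,
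$$\frac{\lambda_1(M)-\lambda_1(M_{-t})}{t}\le\frac{|x_\star^*\hat x|^2}{n}\le\frac{\lambda_1(M_t)-\lambda_1(M)}{t}.$$
Let $n\to\infty$, and then let $t\downarrow0$ through the rationals. The overlap converges to $\ell'(0)$ whenever this derivative exists, and Lemma 1 supplies its value. ∎

### B. An Identity at the Soft Maximum

We work in the setting of Proposition 1. By invariance of Haar measure, we may take $H=\operatorname{Diag}(h_1,\dots,h_N)$. Fix $K>0$, independent of $N$, such that $0\le h_i\le K$, and put $P=W^*HW$.

Given a deterministic $S>0$, the *soft maximum* of $P$ is the unique $s>\lambda_1(P)$ with
$$\operatorname{Tr}(s-P)^{-1}=S.$$
By the implicit function theorem, $s$ is smooth in $(P,S)$. Each of the $d$ eigenvalues of $(s-P)^{-1}$ lies between $1/s$ and $1/(s-\lambda_1(P))$, so
$$d/S\le s\le\lambda_1(P)+d/S.\tag{1}$$

Like $\lambda_1(P)$, the number $s$ is monotone in $P$ and shifts by $c$ when $P$ is replaced by $P+c$. Both are therefore $1$-Lipschitz in $P$ for the operator norm. Hence they are $2K$-Lipschitz functions of the underlying Haar unitary for the Frobenius norm. Fact 1 in the Appendix gives a constant $c>0$, depending only on $K$, such that
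$$\mathbb P(|F-\mathbb EF|\ge u)\le2e^{-cNu^2}\qquad\text{for } F\in\{s,\lambda_1(P)\},\ u>0.\tag{2}$$
In particular, $\operatorname{Var}s=O(1/N)$ uniformly in $S$.

Now define
$$R=W(s-P)^{-1}W^*,\qquad \sigma=s+\frac kS,\qquad w_{ij}=\mathbb E\,\frac{|(R^2)_{ij}|^2}{\operatorname{Tr}R^2}.$$
The matrix $R$ is positive semidefinite, $w_{ij}=w_{ji}\ge0$, and
$$\operatorname{Tr}R=S,\qquad \operatorname{Tr}(HR)=\operatorname{Tr}\big(P(s-P)^{-1}\big)=sS-d.\tag{3}$$

**Lemma 2.** *For every $S>0$ and every index $i$,*
$$\mathbb E\big[(\sigma-h_i)R_{ii}\big]=1-\frac1S\sum_{j=1}^N(h_i-h_j)\,w_{ij}.\tag{4}$$

*Proof.* Let $X$ be a deterministic anti-Hermitian matrix. Replace $W$ by $e^{uX}W$, and let a dot denote the derivative at $u=0$. Then $\dot P=W^*[H,X]W$, and so
$$\dot R=[X,R]+R[H,X]R-\dot s\,R^2.$$
Since $\operatorname{Tr}R$ is constant, taking traces gives $\dot s=\operatorname{Tr}(R^2[H,X])/\operatorname{Tr}R^2$.

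The law of $e^{uX}W$ does not depend on $u$, and $R$ is a smooth function on a compact manifold. Hence $\mathbb E\dot R=0$, that is,
$$\mathbb E\Big[[X,R]+R[H,X]R-\frac{\operatorname{Tr}(R^2[H,X])}{\operatorname{Tr}R^2}\,R^2\Big]=0.$$
The left side is complex linear in $X$, so it vanishes for every complex matrix $X$. Take $X=e_ie_j^*$, for which $[H,X]=(h_i-h_j)X$. The $(i,j)$ entry reads
$$\mathbb E[R_{ii}-R_{jj}]=(h_i-h_j)\big(\mathbb E[R_{ii}R_{jj}]-w_{ij}\big).$$
Summing over $j$ and using (3), we get
$$N\,\mathbb ER_{ii}-S=\mathbb E\big[R_{ii}(h_iS-sS+d)\big]-\sum_j(h_i-h_j)w_{ij}.$$
Dividing by $S$ and rearranging gives (4). ∎

**Remark 3.** Fixing the trace keeps $R$ smooth and bounded, with no prior knowledge of the spectrum of $P$. The price is the last term in (4). For the upper bound this term will have a favorable sign, and for the lower bound it will be small.

### C. Proof of Proposition 1

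By (2) and the Borel–Cantelli lemma, it suffices to find the limit of $\mathbb E\lambda_1(P)$. The hypotheses on $H$ imply that
$$\tau-\frac{k}{\operatorname{Tr}(\tau-H)^{-1}}\to\Lambda_\mu(\tau)\quad\text{uniformly on compact subsets of }(\theta,\infty).\tag{5}$$
We apply Lemma 2 with two choices of $S$.

*Upper bound.* Fix $\tau>\theta$; implied constants may depend on $\tau$. For large $N$, the numbers $\varphi_i=(\tau-h_i)^{-1}$ lie in $[1/\tau,\,2/(\tau-\theta)]$. Choose $S=\sum_i\varphi_i$. The weighted average $Y=S^{-1}\sum_i\varphi_iR_{ii}$ lies in the same interval.

Multiply (4) by $\varphi_i$ and sum over $i$. Using $\varphi_i(\sigma-h_i)=\varphi_i(\sigma-\tau)+1$ and the symmetry of $w$, we obtain
$$S\,\mathbb E[(\sigma-\tau)Y]+S=S-\frac1{2S}\sum_{i,j}(\varphi_i-\varphi_j)(h_i-h_j)\,w_{ij}.$$
Every term of the double sum is nonnegative, because $\varphi_i$ increases with $h_i$. Therefore $\mathbb E[(\sigma-\tau)Y]\le0$, and
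$$(\mathbb E\sigma-\tau)\,\mathbb EY\le-\operatorname{Cov}(s,Y)=O(N^{-1/2}).$$
Since $\mathbb EY\ge1/\tau$, it follows that
$$\mathbb E\lambda_1(P)\le\mathbb Es=\mathbb E\sigma-\frac kS\le\tau-\frac k{\operatorname{Tr}(\tau-H)^{-1}}+O(N^{-1/2}).$$
By (5), $\limsup\mathbb E\lambda_1(P)\le\Lambda_\mu(\tau)$ for every $\tau>\theta$.

*Lower bound.* Fix $\epsilon>0$; implied constants may depend on $\epsilon$. The quantity $\mathbb Es-\mathbb E\lambda_1(P)$ is continuous in $S$. By (1), it lies between $d/S-K$ and $d/S$. We can therefore choose $S\in[d/(K+\epsilon),\,d/\epsilon]$ such that
$$\mathbb Es=\mathbb E\lambda_1(P)+\epsilon.$$
In particular, $S$ is of order $N$.

By (2), $\|R\|=(s-\lambda_1(P))^{-1}\le2/\epsilon$ outside an event of exponentially small probability. On that event we still have $\|R\|\le\operatorname{Tr}R=S$. Hence $\mathbb E\|R\|^2=O(1)$. This gives, uniformly in $i$,
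$$\sum_jw_{ij}=\mathbb E\,\frac{(R^4)_{ii}}{\operatorname{Tr}R^2}\le\mathbb E\|R\|^2=O(1),\qquad \operatorname{Cov}(\sigma,R_{ii})=O(N^{-1/2}).$$
With $\tau_N=\mathbb E\sigma$, identity (4) becomes
$$(\tau_N-h_i)\,\mathbb ER_{ii}=1+O(N^{-1/2}),\quad\text{uniformly in }i.\tag{6}$$

Since $0\le\mathbb ER_{ii}=O(1)$, equation (6) forces $\tau_N-\max_ih_i$ to exceed a positive constant for large $N$. Also $\tau_N\le K+\epsilon+k/S=O(1)$. Thus $\tau_N$ eventually stays in a compact subset of $(\theta,\infty)$.

Dividing (6) by $\tau_N-h_i$ and summing over $i$ gives $S=(1+O(N^{-1/2}))\operatorname{Tr}(\tau_N-H)^{-1}$. By (5),
$$\mathbb E\lambda_1(P)+\epsilon=\tau_N-\frac kS=\Lambda_\mu(\tau_N)+o(1)\ge\inf_{\tau>\theta}\Lambda_\mu(\tau)+o(1).$$
Letting $N\to\infty$ and then $\epsilon\downarrow0$ completes the proof. ∎

### D. Proof of Proposition 2

By right unitary invariance of the law of $A$, we may assume that $x_\star=\sqrt n\,e_1$. Let $a$ be the first column of $A$. It determines $D$. Let the columns of $B=B(a)$ be an orthonormal basis of $a^\perp$. Then $A=[a,\ BW]$, where, given $a$, the matrix $W$ is an $(m-1)\times(n-1)$ Haar isometry.

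We condition on the first columns of all the problems in the sequence, which leaves each $W$ Haar distributed. We may assume that these columns satisfy the conclusions of Lemma 3 in the Appendix. Then $\mu_D$ converges weakly to the law of $T$, and
$$\alpha_m:=a^*Da\to\alpha,\qquad \Gamma_m(\tau):=\tau-\frac1{a^*(\tau-D)^{-1}a}\to\Gamma(\tau)\quad\text{for all }\tau>1.$$

Put $b=B^*Da$ and $H_0=B^*DB$, so that
$$[a,B]^*D\,[a,B]=\begin{bmatrix}\alpha_m&b^*\\ b&H_0\end{bmatrix},\qquad M_t=\begin{bmatrix}\alpha_m+t&b^*W\\ W^*b&W^*H_0W\end{bmatrix}.$$
Fix $x>\alpha+t$. For large $m$ we have $x>\alpha_m+t$, and we define the positive semidefinite matrix
$$H=H_0+\frac{bb^*}{x-\alpha_m-t}.$$
The Schur complement of the first entry of $x-M_t$ is $x-W^*HW$. Hence
$$\lambda_1(M_t)<x\iff\lambda_1(W^*HW)<x.\tag{7}$$

We next check the hypotheses of Proposition 1 for $H$. By interlacing, $\mu_H$ has the same weak limit as $\mu_D$. As the support of this limit contains $1$, we get $\liminf\lambda_1(H)\ge1$. For $\tau>1$, a second Schur complement gives
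$$\begin{aligned}
\lambda_1(H)<\tau&\iff\begin{bmatrix}x-\alpha_m-t&-b^*\\-b&\tau-H_0\end{bmatrix}\succ0\\
&\iff\tau-D-(\tau+t-x)\,aa^*\succ0\\
&\iff(\tau+t-x)\,a^*(\tau-D)^{-1}a<1\\
&\iff\Gamma_m(\tau)+t<x.
\end{aligned}$$
By Lemma 1(1), the set $\{\tau>1:\Gamma(\tau)+t<x\}$ is an interval $(\theta,\infty)$ with $1\le\theta<\infty$, and $\Gamma(\tau)+t>x$ for $1<\tau<\theta$. Consequently $\lambda_1(H)\to\theta$.

Proposition 1, with $N=m-1$ and $k=m-n$, now shows that almost surely
$$\lambda_1(W^*HW)\to L(x):=\inf\{\Lambda(\tau):\tau>1,\ \Gamma(\tau)+t<x\}.$$
This holds simultaneously for all rational $x>\alpha+t$. Note that $\ell(t)\ge\alpha+t$, because $\Gamma>\alpha$. There are two cases for such an $x$.

- If $x>\ell(t)$, then some $\tau>1$ satisfies both $\Lambda(\tau)<x$ and $\Gamma(\tau)+t<x$. So $L(x)<x$, and (7) gives $\lambda_1(M_t)<x$ for large $m$.
- If $x<\ell(t)$, then every $\tau>1$ with $\Gamma(\tau)+t<x$ has $\Lambda(\tau)\ge\ell(t)$. So $L(x)>x$, and (7) gives $\lambda_1(M_t)\ge x$ for large $m$.

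Together with the bound $\lambda_1(M_t)\ge\alpha_m+t\to\alpha+t$, these two cases show that $\lambda_1(M_t)\to\ell(t)$. ∎

### E. Proof of Lemma 1

By monotone convergence, $\Lambda$ and $\Gamma$ are continuous on $[1,\infty)$. On $(1,\infty)$, writing $G=G_\tau$, we have
$$\Gamma'=1-\frac{\psi_3^2}{\psi_1^2}<0,\qquad \Lambda'=1-\kappa\psi_2,\qquad \Lambda''=2\kappa\,\frac{\mathbb E[G^3]\,\mathbb E[G]-(\mathbb E[G^2])^2}{(\mathbb E[G])^3}>0.$$
Both inequalities follow from Cauchy–Schwarz, the first using $\mathbb E|Z|^2=1$. They are strict because $T$ is not constant. Moreover,
$$\Gamma(\tau)=\frac{\mathbb E[|Z|^2T\,\tau G]}{\mathbb E[|Z|^2\,\tau G]}\to\alpha\quad\text{as }\tau\to\infty,$$
since $\tau G\to1$ uniformly. This proves statement 1.

The function $\Lambda$ is strictly convex, and $G\ge1/\tau$ gives $\Lambda(\tau)\ge(1-\kappa)\tau$. So it has a unique minimizer $\tau_r$. Suppose that $\mathbb E[G_1]=\infty$, so that $\Lambda(1)=1$. As $\tau\downarrow1$, dominated convergence gives $(\tau-1)\mathbb E[G_\tau]\to\mathbb P(T=1)<\kappa$. Thus $\Lambda(\tau)<1$ for $\tau>1$ close to $1$, and $\tau_r>1$. In every case $\mathbb E[G_{\tau_r}]<\infty$, which proves statement 2.

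On $[\tau_r,\infty)$, the difference
$$\Delta(\tau):=\Lambda(\tau)-\Gamma(\tau)=\frac1{\mathbb E[G_\tau]}\Big(\frac1{\psi_1(\tau)}-\kappa\Big)$$
is continuous, increases strictly to $\infty$, and has the sign of $1/\kappa-\psi_1(\tau)$. We claim that
$$\ell(t)=\begin{cases}\Lambda(\tau_r),&t\le\Delta(\tau_r),\\ \Lambda(\Delta^{-1}(t)),&t>\Delta(\tau_r).\end{cases}\tag{8}$$
By continuity, the infimum defining $\ell$ may include $\tau=1$. In the first case, $\max\{\Lambda,\Gamma+t\}$ equals $\min\Lambda$ at $\tau_r$. In the second case, $\Lambda$ and $\Gamma+t$ agree at $\Delta^{-1}(t)$, while $\Gamma+t$ is larger to the left of this point and $\Lambda$ is larger to its right. This proves (8).

If $\psi_1(\tau_r)\le1/\kappa$, then $\Delta(\tau_r)\ge0$ and $\ell(0)=\Lambda(\tau_r)$. If the inequality is strict, $\ell$ is constant near $0$. This is statement 3.

If $\psi_1(\tau_r)>1/\kappa$, then $\Delta(\tau_r)<0$. The unique zero of $\Delta$ in $(\tau_r,\infty)$ is the unique solution $\theta_\star$ of $\psi_1=1/\kappa$ there, and $\ell(0)=\Lambda(\theta_\star)$. Since $\Delta'(\theta_\star)>0$, we may differentiate (8):
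$$\ell'(0)=\frac{\Lambda'(\theta_\star)}{\Lambda'(\theta_\star)-\Gamma'(\theta_\star)}=\frac{1-\kappa\psi_2(\theta_\star)}{\kappa^2\psi_3^2(\theta_\star)-\kappa\psi_2(\theta_\star)}=\rho^2.$$
This is statement 4. ∎

**Remark 4.** The overlap at the transition $\psi_1(\tau_r)=1/\kappa$ is not covered in [5]. If $\tau_r>1$ there, then $\Lambda'(\tau_r)=0$ and $\Delta'(\tau_r)>0$. So (8) gives $\ell'(0)=0$, and the overlap tends to zero in this case too.

## IV. Conclusions

The limits found in [5] follow from the invariance identity (4), concentration of measure, and two Schur complements. The phase transition occurs when the decreasing curve $\Gamma$ passes through the minimum of the convex curve $\Lambda$. The argument needs neither a Lipschitz trimming function nor a density for the trimmed measurements.

## Appendix: Miscellaneous Results

**Fact 1** (Concentration on the unitary group, [15, Appendix]). *There is an absolute constant $c_0>0$ with the following property. If $U$ is Haar distributed on $\mathbb U(N)$ and $F:\mathbb U(N)\to\mathbb R$ is $L$-Lipschitz for the Frobenius norm, then for all $u>0$,*
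$$\mathbb P\big(|F(U)-\mathbb EF(U)|\ge u\big)\le2e^{-c_0Nu^2/L^2}.$$

**Lemma 3.** *Let $a$ be uniform on the unit sphere of $\mathbb C^m$, and let $T_i=\mathcal T(\sqrt n\,|a_i|)$. Almost surely, for every continuous $f:[0,1]\to\mathbb R$,*
$$\frac1m\sum_{i=1}^mf(T_i)\to\mathbb E f(T),\qquad \sum_{i=1}^m|a_i|^2f(T_i)\to\mathbb E[|Z|^2f(T)].$$

*Proof.* Write $a=z/\|z\|$, where the $z_i$ are independent $\mathcal{CN}(0,1)$ variables. Chernoff bounds and the Borel–Cantelli lemma show that, almost surely, $\|z\|^2/m\to1$ and the empirical distribution function of the $|z_i|$ converges to that of $|Z|$ at every rational point. Hence the empirical law $\nu_m$ of the numbers $\sqrt m\,|a_i|$ converges weakly to the law $\nu$ of $|Z|$.

It follows that $r^2\nu_m(dr)\to r^2\nu(dr)$ against compactly supported continuous functions. All of these are probability measures, so this convergence is weak as well. Integrating the bounded continuous function $r\mapsto f(\mathcal T(r/\sqrt\delta))$ against the two sequences gives the claim. ∎
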